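\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmb}{\mathrm{B}}
\newcommand{\br}{{}^-}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\rmH}{H}
\DeclareMathOperator{\TKK}{TKK}

\begin{document}

\title[Graded-simple Jordan structures covered by a triangle]
{A short proof of the classification of graded-simple Jordan
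structures covered by a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a graded-simple Jordan triple system covered
by a triangle is a hermitian matrix system or an ample Clifford system.
Neher and Toc\'on showed this when the grading group is torsion-free or
the off-diagonal Peirce space is spanned by invertible homogeneous
elements. Our proof needs neither hypothesis. It works over any ring of
scalars and uses only the defining identities and the Peirce
decomposition. As a consequence, their classifications of
graded-simple-triangulated Jordan algebras and of
$\rmb_2$-graded-simple Lie algebras hold for all abelian grading groups.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the dichotomy between hermitian and Clifford
type for Jordan structures covered by a triangle. Our purpose is to
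derive it from a single identity.

One reason to study these structures comes from Lie theory. Through the
Tits-Kantor-Koecher construction they coordinatize the Lie algebras
graded by the root system $\rmb_2$ \cite{N}, among them the centreless
cores of extended affine Lie algebras of that type. These cores carry a
second grading, by an abelian group $\La$, and are simple only in the
graded sense. One is thus led to graded-simple Jordan systems.

A Jordan triple system covered by a triangle $(u;e_1,e_2)$ decomposes as
$J=J_1\oplus M\oplus J_2$, and $J_1$ acts on $M$. Let $C$ be the
associative algebra generated by this action. We prove the following.

\medskip
{\bf Theorem} (Th.~\ref{main}). {\it Let $J$ be a
graded-simple-triangulated Jordan triple system, over any ring of scalars
and with any abelian grading group. If $C$ is not commutative, $J$ is a
system of hermitian $2\times2$ matrices over $C$. If $C$ is commutative,
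$J$ is the ample Clifford system of a quadratic form $M\to C$. In both
cases $C$ acts faithfully on $u$, and $C$ is graded-simple as an algebra
with involution and automorphism.}
\medskip

This is the main theorem of Neher and Toc\'on \cite[Th.~5.10]{NT}, without
their assumption that either
\begin{enumerate}
\item[(a)] $M$ is spanned by invertible homogeneous elements, or
\item[(b)] $\La$ is torsion-free.
\end{enumerate}
Their Theorems A and B, on Lie algebras and on Jordan algebras, follow for
every $\La$ (Cor.~\ref{lie} and Cor.~\ref{alg}).

The ungraded theorem is due to McCrimmon and Neher \cite[4.3]{MN}; a point
in its proof is corrected in \cite{NT}. It extends the Capacity Two
Theorem of Osborn and McCrimmon, see \cite[6.3]{J} and \cite[22.2]{M2}.
Lie tori of type $\rmb_2$ were classified by Allison and Gao \cite{AG},
Benkart and Yoshii \cite{BY} and Faulkner \cite{F}.

The only earlier proof that we know in the graded-simple setting is that
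of \cite{NT}. It begins by showing that a maximal invariant graded ideal
of $C$ vanishes. This takes the simplicity theorem for Peirce subsystems
\cite{M1}, the local nilpotence of the McCrimmon radical, an extension to
Laurent series, passage to isotopes, and (a) or (b). The coordinatization
theorems of \cite{MN} are applied afterwards.

We use none of these tools. Let $R$ be the ideal of $C$ generated by the
obstructions to $J$ being a Clifford system. If $R\ne C$, reduction modulo
$R$ maps $J$ onto a nonzero Clifford system, and this map is injective by
graded-simplicity. On the other hand, the identity \eqref{key} shows that
$R$ always acts on $M/Cu$ by nilpotent operators. Hence $R=C$ forces
$M=Cu$, and then $J$ is hermitian.

Several ingredients come from \cite{MN}: the algebra $C$, the obstruction
$\De$, the two coordinate maps, and the fact that $C$ acts commutatively on
$M/Cu$. A forerunner of our nilpotence statement is \cite[1.6.14]{MN},
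which is used in the last step of the proof in \cite{NT}. It says that a
certain product of two obstructions depending on $m$ sends this one
element $m$ into $Cu$. What we add is nilpotence on all of $M/Cu$
(Prop.~\ref{nil}), and its combination with a Clifford coordinatization
modulo $R$ (Prop.~\ref{cliff}). We prove all the facts from \cite{MN} that
this argument needs.

The paper has six sections. The multiplication rules are derived in
\S\ref{s:tri} and the nilpotence of $R$ in \S\ref{s:def}. In
\S\ref{s:herm} and \S\ref{s:cliff} we construct homomorphisms onto the two
models, and in \S\ref{s:main} we prove the theorem. The consequences for
Jordan algebras and Lie algebras are drawn in \S\ref{s:app}.

Throughout, $k$ is a unital commutative ring of scalars and $\La$ is an
abelian group. ``Graded'' means graded by $\La$, and graded linear maps
have degree $0$. For isotopes and Peirce decompositions we refer to Loos
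\cite[\S1, \S5]{L}.

\section{Graded-triangulated Jordan triple systems}\label{s:tri}

In this section we fix the notation, which is essentially that of
\cite{NT}, and derive the multiplication rules. They are all known, see
\cite[1.3, 1.6]{MN}. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.
The polarization of a quadratic map $f$ is written
$f(x,y)=f(x+y)-f(x)-f(y)$.

\begin{definition}
Let $J$ be a Jordan triple system with product $P(x)y$, and denote by
$J_r(t)$ the Peirce spaces of a tripotent $t$. Nonzero tripotents
$(u;e_1,e_2)$ form a \emph{triangle} if $e_i\in J_0(e_j)\cap J_2(u)$,
$u\in J_1(e_1)\cap J_1(e_2)$, $P(u)e_i=e_j$ and $P(e_1,e_2)u=u$. The
system is \emph{triangulated} if
\[
J=J_1\oplus M\oplus J_2,\qquad J_i=J_2(e_i),\quad
M=J_1(e_1)\cap J_1(e_2).
\]
It is \emph{graded-triangulated} if in addition
$J=\bigoplus_{\la\in\La}J^\la$ with $u,e_1,e_2\in J^0$,
$P(J^\la)J^\mu\subseteq J^{2\la+\mu}$ and
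$P(J^\la,J^\nu)J^\mu\subseteq J^{\la+\mu+\nu}$. It is
\emph{graded-simple-triangulated} if, further, $0$ and $J$ are its only
graded ideals.
\end{definition}

From now on $J$ is graded-triangulated. Put $e=e_1+e_2$. Then
$\bar x=P(e)x$ is a graded automorphism of $J$ with square $\Id$ which
fixes $u,e_1,e_2$, and $U_x=P(x)P(e)$ makes $J$ a quadratic Jordan algebra
with unit $1=e$. Since $P(x)y=U_x\bar y$, a linear map preserving $U$ and
$\br$ is a homomorphism of triple systems. We compute in this algebra and
write $\{x,y,z\}=V_{x,y}z=U_{x,z}y$. In all scalar extensions we have
$U_1=\Id$ and
\begin{gather}
V_{x,y}U_x=U_xV_{y,x},\tag{J1}\\
V_{U_xy,y}=V_{x,U_yx},\tag{J2}\\
U_{U_xy}=U_xU_yU_x.\tag{J3}
\end{gather}
In particular $\{1,y,z\}=\{y,1,z\}$ by (J1). To \emph{linearize} an
identity in $m$ means to apply it to $m+tn\in J\otimes k[t]$ and take the
coefficient of $t$.

The Peirce rules are as follows. The projections onto $J_1,M,J_2$ are
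$U_{e_1},U_{e_1,e_2},U_{e_2}$. Give these spaces the weights $2,1,0$. If
$x,y,z$ have weights $a,b,c$, then $U_xy$ has weight $2a-b$ and
$\{x,y,z\}$ has weight $a-b+c$; a product of any other weight than
$0,1,2$ vanishes. Also $\{J_i,J_j,J\}=0$. For $x\in J_i$ and $m\in M$ put
\[
x\cdot m=L(x)m=\{x,e_i,m\}=\{x,1,m\}\in M,\qquad Q_i(m)=U_me_j\in J_i .
\]
Then $L(e_i)=\Id_M$ and $Q_i(u)=e_i$.

\begin{lemma}
For $x,y\in J_i$, $z\in J_j$ and $m,n\in M$,
\begin{gather}
\{x,y,m\}=x\cdot(y\cdot m),\qquad
\{x,m,z\}=x\cdot(z\cdot m)=z\cdot(x\cdot m),\label{p1}\\
\{m,x,n\}=Q_j(x\cdot m,n)=Q_j(m,x\cdot n),\qquad
\{x,m,n\}=Q_i(x\cdot m,n),\label{p2}\\
L(U_xy)=L(x)L(y)L(x),\qquad U_{x\cdot m}z=U_xU_mz,\label{p3}\\
(U_mx)\cdot m=Q_i(m)\cdot(x\cdot m),\qquad
Q_1(m)\cdot m=Q_2(m)\cdot m,\label{p4}\\
U_mn=Q_1(m,n)\cdot m-Q_2(m)\cdot n.\label{p5}
\end{gather}
\end{lemma}

\begin{proof}
Polarize (J2) in one variable and set the other equal to $e_i$. Since
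$U_{e_i}x=x$ and $U_{e_i}m=0$, the two choices give
\[
V_{m,x}=V_{x\cdot m,e_i},\qquad V_{x,m}=V_{e_i,x\cdot m}.
\]
Apply the first equation to $J_i$ and $M$, and the second to $J_j$ and
$M$. Here $\{e_i,m,z\}=\{1,m,z\}=z\cdot m$, and $\{e_i,m,n\}$ is the
$J_i$-component of $\{1,m,n\}=Q_1(m,n)+Q_2(m,n)$. Together with the
symmetry of the triple product this gives \eqref{p1} and \eqref{p2}.

The operator $U_{x+e_j}$ acts as $U_x$, $L(x)$, $\Id$ on $J_i$, $M$,
$J_j$. Thus \eqref{p3} is (J3) for the pair $(x+e_j,\,y+e_j)$ evaluated on
$M$, and for the pair $(x+e_j,\,m)$ evaluated at $z$.

Evaluate $V_{m,e_j}U_m=U_mV_{e_j,m}$ at $x$, and $V_{m,x}U_m=U_mV_{x,m}$
at $e_j$. We get
\[
(U_mx)\cdot m=U_m(x\cdot m)=Q_i(m)\cdot(x\cdot m).
\]
The case $x=e_i$ reads $Q_j(m)\cdot m=U_mm=Q_i(m)\cdot m$, so \eqref{p4}
holds. Linearizing $U_mm=Q_1(m)\cdot m$ gives
\[
U_mn+\{m,m,n\}=Q_1(m)\cdot n+Q_1(m,n)\cdot m .
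\]
By (J2), $\{m,m,n\}=\{U_m1,1,n\}=Q_1(m)\cdot n+Q_2(m)\cdot n$, and
\eqref{p5} follows.
\end{proof}

The product of $J$ is therefore
$U_{x_1+m+x_2}(y_1+n+y_2)=z_1+p+z_2$, where
\begin{equation}\label{prod}
\begin{aligned}
z_i&=U_{x_i}y_i+U_my_j+Q_i(x_i\cdot n,m),\\
p&=U_mn+x_1\cdot(y_1\cdot m)+x_2\cdot(y_2\cdot m)+x_1\cdot(x_2\cdot n).
\end{aligned}
\end{equation}

As $U_u1=1$, (J3) shows that $x^*=U_ux$ is a graded automorphism with
square $\Id$. It commutes with $\br$, fixes $u$, and interchanges $e_1$
and $e_2$. Put $T(m)=Q_1(u,m)$. Taking $m=u$ in \eqref{p4} and \eqref{p5}
we obtain
\begin{equation}\label{star}
x^*\cdot u=x\cdot u,\qquad n+n^*=T(n)\cdot u\qquad(x\in J_i,\ n\in M).
\end{equation}

\begin{definition}
Let $C_0=L(J_1)$, and let $C$ be the subalgebra of $\End_k(M)$ generated
by $C_0$. Every element of $C$ is a sum of \emph{monomials}
$L(x_1)\cdots L(x_r)$ with $x_1,\dots,x_r\in J_1$. So a quadratic map on
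$C$ is zero if its polarization is zero and it vanishes on monomials. The
algebra $C$ is graded, with $L(J_1^\la)\subseteq C^\la$. We say that $u$
is \emph{$C$-faithful} if $cu\neq0$ for all $0\ne c\in C$.

Conjugation by $\br$ is a graded automorphism $c\mapsto\bar c$ of $C$ with
$\overline{L(x)}=L(\bar x)$. Conjugation by $*$ is an isomorphism
$c\mapsto c^*$ onto the algebra $C^*$ generated by $L(J_2)$, with
$L(x)^*=L(x^*)$. By \eqref{p1}, \emph{$C$ and $C^*$ commute elementwise.}
\end{definition}

\begin{lemma}\label{rev}
If $c=L(x_1)\cdots L(x_r)$ is a monomial, then
$c^*u=L(x_r)\cdots L(x_1)u$. Hence $Cu=C^*u$, and
\begin{equation}\label{trace}
Q_1(cu,m)=T(c^*m)\qquad(c\in C,\ m\in M).
\end{equation}
\end{lemma}

\begin{proof}
In $c^*u$ replace $L(x_r^*)u$ by $L(x_r)u$, move $L(x_r)$ to the left of
the starred factors, and repeat. This proves the first claim. Applied to
the reversed monomial it gives $cu=L(x_r^*)\cdots L(x_1^*)u$. Now
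\eqref{trace} follows, since each $L(x^*)$ is self-adjoint for
$Q_1(\cdot,\cdot)$ by \eqref{p2}.
\end{proof}

\section{The Clifford defect}\label{s:def}

In this section we introduce the ideal $R$ and show that it acts on $M/Cu$
by nilpotent operators. No simplicity is assumed.

\begin{definition}
For $x\in J_1$ and $m\in M$ put
\[
\De(x;m)=L(U_mx^*)-L(x)L\big(Q_1(m)\big)\in C,\qquad
\de(x)=L(x^*)-L(x),
\]
and let $\De(x;m,n)$ be the polarization of $\De(x;m)$ in $m$. The
\emph{Clifford defect} is the ideal $R$ of $C$ generated by $[C,C]$ and
all $\De(x;m)$.
\end{definition}

The ideal $R$ is $\br$-invariant. It is graded, since it is generated by
the $[a,b]$, $\De(x;m)$ and $\De(x;m,n)$ with homogeneous arguments.

\begin{lemma}
For $x\in J_1$ and $m,n\in M$,
\begin{gather}
\De(x;m)\,m=Q_2(m)\cdot\de(x)m,\label{key}\\
\De(x;m)\,n+\De(x;m,n)\,m=Q_2(m)\cdot\de(x)n+Q_2(m,n)\cdot\de(x)m,
\label{keylin}\\
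\de(x)n=\De(x;u,n)\,u\in Ru.\label{delta}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{p4} and \eqref{p1},
\[
(U_mx^*)\cdot m=Q_2(m)\cdot(x^*\cdot m),\qquad
x\cdot(Q_1(m)\cdot m)=Q_2(m)\cdot(x\cdot m).
\]
The difference of these equations is \eqref{key}, and its linearization is
\eqref{keylin}. Since $\De(x;u)=0$ and $\de(x)u=0$, the case $m=u$ of
\eqref{keylin} is \eqref{delta}.
\end{proof}

\begin{proposition}\label{nil}
Every element of $R$ acts nilpotently on $M/Cu$. In particular, if $R=C$
then $M=Cu$.
\end{proposition}

\begin{proof}
Both $C$ and $C^*$ act on $M/Cu$, because $Cu=C^*u$. By \eqref{delta},
$L(x)$ induces the same operator there as $L(x^*)$, which commutes with
$C$. So the image of $C$ in $\End_k(M/Cu)$ is commutative. Again by
\eqref{delta}, the right hand sides of \eqref{key} and \eqref{keylin} lie
in $Cu$. Modulo $Cu$ we therefore have
\[
\De(x;m)^2n\equiv-\De(x;m)\De(x;m,n)\,m
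\equiv-\De(x;m,n)\De(x;m)\,m\equiv0 .
\]
Thus the image of $R$ is an ideal of a commutative ring generated by
elements of square zero, and so it is nil. If $1\in R$, the identity map
of $M/Cu$ is nilpotent, that is, $M=Cu$.
\end{proof}

\section{Hermitian matrix systems}\label{s:herm}

We recall the first model and show that $J$ maps onto it when $M=Cu$. This
is the coordinatization \cite[2.4]{MN}, stated as a homomorphism so that
no faithfulness has to be assumed.

\begin{definition}
A \emph{graded coordinate system} $(A,A_0,\pi,\br)$ consists of a unital
associative graded algebra $A$, a graded involution $\pi$, a graded
automorphism $\br$ with square $\Id$ commuting with $\pi$, and an
\emph{ample} subspace $A_0$. The latter is a $\br$-invariant graded
submodule of $\pi$-fixed elements with $1\in A_0$ and
$aA_0a^\pi\subseteq A_0$ for all $a\in A$.

The \emph{hermitian matrix system} $\rmH_2(A,A_0,\pi,\br)$ consists of the
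$\pi$-hermitian $2\times2$ matrices over $A$ with diagonal entries in
$A_0$. Its product is $P(X)Y=X\bar YX$ and its triangle is
$(E_{12}+E_{21};E_{11},E_{22})$. It is \emph{diagonal} if $A_0$ generates
$A$. We call $(A,\pi,\br)$ \emph{graded-simple} if $A\neq0$ and no graded
ideal other than $0$ and $A$ is invariant under $\pi$ and $\br$. The same
term is used for $(A,\br)$.
\end{definition}

\begin{proposition}\label{herm}
Suppose $M=Cu$. Then $u$ is $C$-faithful, reversal of monomials defines an
involution $\pi$ of $C$, and $(C,C_0,\pi,\br)$ is a graded coordinate
system. The map
\[
\psi:J\to\rmH_2(C,C_0,\pi,\br),\qquad
x_1+cu+x_2\mapsto\begin{pmatrix}L(x_1)&c\\c^\pi&L(x_2^*)\end{pmatrix},
\]
is a surjective graded homomorphism preserving the triangles. If $C$ is
commutative, then $R=0$.
\end{proposition}

\begin{proof}
If $cu=0$, then $cM=cC^*u=C^*cu=0$. So $c\mapsto cu$ is a graded bijection
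$C\to M$, and we can define $\pi$ by $c^\pi u=(cu)^*=c^*u$. By
Lem.~\ref{rev}, $\pi$ reverses monomials. It is therefore a graded
involution which fixes $C_0$ and commutes with $\br$.

For $x\in J_1$ write $\ell(x)=\ell(x^*)=L(x)$. Then
$\ell(U_xy)=\ell(x)\ell(y)\ell(x)$ for $x,y\in J_i$ by \eqref{p3}. For
$a,b\in C$, $x\in J_1$ and $y\in J_2$ we claim
\begin{align}
x\cdot au&=\ell(x)a\,u,& y\cdot au&=a\ell(y)\,u,\label{h1}\\
\ell\big(Q_1(au,bu)\big)&=ab^\pi+ba^\pi,&
\ell\big(Q_2(au,bu)\big)&=a^\pi b+b^\pi a,\label{h2}\\
\ell(U_{au}y)&=a\ell(y)a^\pi,& \ell(U_{au}x)&=a^\pi\ell(x)a.\label{h3}
\end{align}
In each line the right formula follows from the left one by applying $*$.
The left formula of \eqref{h1} is the definition of $\ell$. By
\eqref{star}, $\ell(T(cu))=c+c^\pi$. By \eqref{trace},
$Q_1(au,bu)=T(a^*bu)=T(ba^\pi u)$. This gives \eqref{h2}.

For \eqref{h3}, both sides are quadratic in $a$. They have the same
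polarization, since $\{au,y,bu\}=Q_1(au,b\ell(y)u)$ by \eqref{p2} and
\eqref{h1}. They agree for $a=1$, and by \eqref{p3} they agree for $L(x)a$
whenever they agree for $a$. Hence they agree on monomials, and so on $C$.

By \eqref{h3}, $C_0$ is ample and $\ell(Q_2(au))=a^\pi a$. Thus \eqref{p5}
becomes
\[
U_{au}(bu)=\big((ab^\pi+ba^\pi)a-ba^\pi a\big)u=ab^\pi a\,u .
\]
Substituting these formulas in \eqref{prod} gives
$\psi(U_XY)=\psi(X)\psi(Y)\psi(X)$, entry by entry. Clearly $\psi$ is
graded and surjective, commutes with $\br$, and preserves the triangles.
Finally, $\De(x;au)=[a,L(x)]\,a^\pi$ by \eqref{h3}, so $R=0$ if $C$ is
commutative.
\end{proof}

\section{Clifford systems}\label{s:cliff}

We turn to the second model and show that $J$ maps onto it modulo every
proper invariant graded ideal containing $R$. The case of the zero ideal
corresponds to \cite[3.6]{MN}.

\begin{definition}
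Let $D$ be a unital commutative associative graded algebra with a graded
automorphism $\br$ of square $\Id$, and let $N$ be a graded $D$-module.
Let $q:N\to D$ be a $D$-quadratic form which is graded, i.e.,
$q(N^\la)\subseteq D^{2\la}$ and $q(N^\la,N^\mu)\subseteq D^{\la+\mu}$.
Let $S:N\to N$ be a graded $k$-linear map with $S^2=\Id$,
$S(dn)=\bar dS(n)$ and $q(Sn)=\overline{q(n)}$. Let $u\in N^0$ be a
\emph{base point}: $q(u)=1$ and $Su=u$. Finally, let $D_0$ be a
\emph{Clifford-ample} subspace, i.e., a $\br$-invariant graded submodule
of $D$ with $1\in D_0$ and $D_0q(N)\subseteq D_0$.

The \emph{ample Clifford system} $\AC(q,N,S,D,\br,D_0)$ is
$D_0e_1\oplus N\oplus D_0e_2$ with triangle $(u;e_1,e_2)$ and product
$P(X)Y=U_X\bar Y$. Here $\br$ acts on $N$ as $S$, and
$U_{a_1e_1+m+a_2e_2}(b_1e_1+n+b_2e_2)=d_1e_1+p+d_2e_2$ with
\begin{equation}\label{cprod}
\begin{aligned}
d_i&=a_i^2b_i+b_jq(m)+a_iq(m,n),\\
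p&=\big(q(m,n)+a_1b_1+a_2b_2\big)m+\big(a_1a_2-q(m)\big)n.
\end{aligned}
\end{equation}
The form $q$ is \emph{graded-nondegenerate} if no homogeneous $n\ne0$
satisfies $q(n)=0=q(n,N)$.
\end{definition}

\begin{proposition}\label{cliff}
Let $I\neq C$ be a $\br$-invariant graded ideal of $C$ containing $R$. Put
$D=C/I$ and $N=M/IM$, and let $D_0$ be the image of $C_0$ in $D$. For
$x\in J_1$ put $\ell(x)=\ell(x^*)=L(x)+I$. Then $q(m)=\ell(Q_1(m))$ and
$S(m)=\bar m$ induce the data of an ample Clifford system, and
\begin{gather*}
\varphi:J\to\AC(q,N,S,D,\br,D_0),\\
x_1+m+x_2\mapsto\ell(x_1)e_1+(m+IM)+\ell(x_2)e_2,
\end{gather*}
is a surjective graded homomorphism preserving the triangles.
\end{proposition}

\begin{proof}
Write $[c]=c+I$, and view $q$ at first as a $k$-quadratic map $M\to D$.
Since $R\subseteq I$, the algebra $D$ is commutative and
\begin{equation}\label{c1}
\ell(U_mx^*)=\ell(x)q(m)\qquad(x\in J_1,\ m\in M).
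\end{equation}
By \eqref{p3}, $\ell(U_xy)=\ell(x)^2\ell(y)$ for $x,y\in J_i$.

We first show that $q$ is $D$-quadratic. By \eqref{p2}, the polarization
of \eqref{c1} is $q(x^*\cdot m,n)=\ell(x)q(m,n)$. Hence
$q(c^*m,n)=[c]q(m,n)$ for $c\in C$. Now \eqref{trace} gives
$q(cu,n)=q(u,c^*n)=[c]q(u,n)$, so that $q(Iu,M)=0$. As
$x^*\cdot m-x\cdot m\in Iu$ by \eqref{delta}, we get
$q(x\cdot m,n)=\ell(x)q(m,n)$, and therefore
\[
q(cm,n)=[c]q(m,n)\qquad(c\in C).
\]
It follows that $c\mapsto q(cm)-[c]^2q(m)$ has zero polarization. This map
vanishes on monomials, because $Q_1(x\cdot m)=U_xQ_1(m)$ by \eqref{p3}.
So $q(cm)=[c]^2q(m)$ for all $c\in C$, and $q$ induces a graded
$D$-quadratic form on $N$. We have $q(u)=1$, and $D_0$ is Clifford-ample by
\eqref{c1}. The conditions on $S$ hold because $\br$ is an automorphism of
$J$ fixing the triangle.

With $t=q(u,m)$, \eqref{star} gives $q(m^*)=t^2-tq(u,m)+q(m)=q(m)$. Since
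$(U_mx)^*=U_{m^*}x^*$, \eqref{c1} extends to
\[
\ell(U_my)=\ell(y)q(m)\qquad(y\in J_1\cup J_2).
\]
In particular $\ell(Q_i(m))=q(m)$ for $i=1,2$. By \eqref{delta}, every
$y\in J_1\cup J_2$ acts on $N$ as the scalar $\ell(y)$. With these
substitutions and \eqref{p5}, the product \eqref{prod} becomes
\eqref{cprod}, term by term. Clearly $\varphi$ is graded and surjective,
commutes with $\br$, and preserves the triangles.
\end{proof}

\section{Graded-simple-triangulated Jordan triple systems}\label{s:main}

We now prove the theorem. Afterwards we check which of the models are
graded-simple.

\begin{theorem}[{\cite[Th.~5.10]{NT} under (a) or (b)}]\label{main}
Let $J$ be a graded-simple-triangulated Jordan triple system. Then
reversal of monomials defines an involution $\pi$ of $C$, the structure
$(C,\pi,\br)$ is graded-simple, and $u$ is $C$-faithful. Exactly one of
the following holds.
\begin{enumerate}
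\item[(i)] $C$ is not commutative, $\pi\ne\Id$, $M=Cu$, and $J$ is graded
isomorphic to the diagonal hermitian matrix system
$\rmH_2(C,C_0,\pi,\br)$.
\item[(ii)] $C$ is commutative, $\pi=\Id$, and $J$ is graded isomorphic to
the ample Clifford system $\AC(q,M,S,C,\br,C_0)$ with $q(m)=L(Q_1(m))$ and
$S(m)=\bar m$.
\end{enumerate}
The isomorphisms preserve the triangles.
\end{theorem}

\begin{proof}
By graded-simplicity, every nonzero graded homomorphism defined on $J$ is
injective. We distinguish two cases.

\emph{Suppose $R=C$.} Then $M=Cu$ by Prop.~\ref{nil}. So
Prop.~\ref{herm} applies: $u$ is $C$-faithful and $\psi$ is an
isomorphism. Since $R\ne0$, the algebra $C$ is not commutative, whence
$\pi\neq\Id$. Let $I\ne C$ be a graded ideal of $C$ invariant under $\pi$
and $\br$. Following $\psi$ by reduction of the matrix entries modulo $I$
gives a nonzero graded homomorphism which annihilates $Iu$. Hence $Iu=0$,
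and $I=0$. This is case (i).

\emph{Suppose $R\ne C$.} Let $I\ne C$ be any $\br$-invariant graded ideal
containing $R$. The homomorphism $\varphi$ of Prop.~\ref{cliff} is nonzero
and annihilates $IM$. Hence it is an isomorphism and $IM=0$, that is,
$I=0$. Taking $I=R$ shows that $R=0$, so $C$ is commutative, $\pi=\Id$,
and $\varphi$ is the isomorphism in (ii). The condition $I\supseteq R$ is
now empty, so $(C,\br)$ is graded-simple. The annihilator of $u$ in $C$ is
a proper $\br$-invariant graded ideal and is therefore zero.
\end{proof}

\begin{remark}
Hypotheses (a) and (b) can fail together. Let $k$ be a field and grade
$B=\Mat_3(k)$ by $\mathbb Z/2\mathbb Z$ using diagonal blocks of sizes $1$
and $2$. No odd element of $B$ is invertible, so the simple Jordan algebra
$\Mat_2(B)$ satisfies neither. The classifications
\cite[Cor.~5.11, Th.~6.12]{NT} of triple systems and pairs use (a) and (b)
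only through \cite[Th.~5.10]{NT}. They therefore also hold without them.
\end{remark}

The following converse is known, see \cite[\S3, \S4]{NT}. We include a
proof because it is needed in \S\ref{s:app}.

\begin{proposition}\label{conv}
{\rm (i)} If $(A,\pi,\br)$ is graded-simple, so is
$\rmH_2(A,A_0,\pi,\br)$.

{\rm (ii)} If $(D,\br)$ is graded-simple, then $\AC(q,N,S,D,\br,D_0)$ is
graded-simple if and only if $q$ is graded-nondegenerate.
\end{proposition}

\begin{proof}
A graded ideal $K$ of a graded-triangulated system $J$ is invariant under
$\br$, $*$ and the Peirce projections. So $K=K_1\oplus W\oplus K_1^*$ with
$K_1=K\cap J_1$ and $W=K\cap M$. We have $K_1\cdot M\subseteq W$ and
$Q_1(W)+Q_1(W,M)\subseteq K_1$. If $u\in W$, then $K\supseteq U_uJ=J$.

(i) Identify $K_1$ and $W$ with submodules of $A$. Then $K_1A\subseteq W$,
and $aw+wa=\{a,u,w\}\in W$ for $a\in A$, $w\in W$. For $x\in K_1$ and
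$a,b\in A$ it follows that $axb=\{a,u,xb\}-xba\in W$. So if $K_1\ne0$,
then $A=AK_1A\subseteq W$ and $K=J$.

If $K_1=0$, then $ww^\pi=0=wa^\pi+aw^\pi$. This gives $w^\pi=-w$, $w^2=0$
and $aw=wa^\pi$, whence $wAw=0$. The invariant graded ideal $AWA$ is thus a
sum of ideals of square zero, and it does not contain $1$. Hence $W=0$.

(ii) If $K_1\ne0$, then $K_1D=D$, so $u\in K_1N\subseteq W$ and $K=J$. If
$K_1=0$, then $q(W)=0=q(W,N)$, so $W=0$ when $q$ is graded-nondegenerate.
Conversely, by \eqref{cprod} the homogeneous $n$ with $q(n)=0=q(n,N)$ span
a proper graded ideal.
\end{proof}

\section{Jordan algebras and Lie algebras of type $\rmb_2$}\label{s:app}

In this section we deduce Theorems B and A of \cite{NT} for arbitrary
$\La$. The deductions follow \cite[\S6, \S7]{NT}, with Th.~\ref{main} as
the new input.

A graded-triangulated unital Jordan algebra is the same as a
graded-triangulated triple system in which $\br$ is the identity, and it
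has the same ideals. We then drop $\br$ and $S$ from the notation. A
\emph{graded-field} is a nonzero unital commutative associative graded
algebra whose nonzero homogeneous elements are invertible. Associative
algebras below are unital.

\begin{corollary}\label{alg}
Up to graded isomorphism, the graded-simple-triangulated Jordan algebras
are precisely
\begin{enumerate}
\item[(I)] $\Mat_2(B)$, with $U_XY=XYX$, for a noncommutative
graded-simple associative algebra $B$;
\item[(II)] $\rmH_2(A,A_0,\pi)$ for a noncommutative graded-simple
associative algebra $A$ with graded involution $\pi$ and ample subspace
$A_0$;
\item[(III)] $\AC(q,N,F,F_0)$ for a graded-nondegenerate form $q$ with
base point over a graded-field $F$, and a Clifford-ample subspace $F_0$.
\end{enumerate}
In {\rm (II)} the system can be taken to be diagonal.
\end{corollary}

\begin{proof}
The isomorphisms of Th.~\ref{main} preserve $e_1+e_2$, so they are algebra
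isomorphisms. In case (ii) of the theorem, $C$ is commutative and
graded-simple, hence a graded-field. By Prop.~\ref{conv}(ii) we get (III).

In case (i), let $\mathfrak m$ be a maximal proper graded ideal of $C$.
Then $\mathfrak m\cap\mathfrak m^\pi=0$. Either $\mathfrak m=0$, which is
(II), or $C=\mathfrak m\oplus\mathfrak m^\pi\cong B\times B^{\rm op}$ with
the exchange involution and $B=C/\mathfrak m$. An ample subspace contains
all $c+c^\pi$, so in the second case $C_0=\{(b,b):b\in B\}$. Projection to
$B$ then identifies $\rmH_2(C,C_0,\pi)$ with $\Mat_2(B)$, which is (I).
The converse follows from Prop.~\ref{conv}.
\end{proof}

From now on $\frac12,\frac13\in k$, so ample subspaces contain all
$\pi$-fixed elements and $F_0=F$. Let $\Phi$ be the root system $\rmb_2$.
A Lie algebra $\g=\bigoplus\g_\alpha^\la$, graded by the root lattice and
by $\La$ with $\alpha\in\Phi\cup\{0\}$, is \emph{$\rmb_2$-graded} if
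\begin{itemize}
\item $\g_0=\sum_{\alpha\in\Phi}[\g_\alpha,\g_{-\alpha}]$, and
\item for each $\alpha\in\Phi$ there are nonzero $v\in\g_\alpha^0$ and
$w\in\g_{-\alpha}^0$ such that $[v,w]$ acts on every $\g_\beta$ as the
Cartan integer $\langle\beta,\alpha^\vee\rangle$.
\end{itemize}
It is \emph{$\rmb_2$-graded-simple} if, moreover, $0$ and $\g$ are its
only $\La$-graded ideals.

For a Jordan algebra $J$ let
$\TKK(J)=J^-\oplus[J^+,J^-]\oplus J^+$ be its Tits-Kantor-Koecher algebra.
Here $J^\pm$ are copies of $J$, and the middle summand consists of the
inner derivations of the Jordan pair $(J,J)$. We quote two results of
Neher. The identifications in them are built from products and elements of
degree $0$, so they respect gradings by any $\La$.
\begin{enumerate}
\item[(T1)] \cite[2.3--2.7]{N} The centreless $\rmb_2$-graded Lie algebras
are, up to isomorphism, the algebras $\TKK(J)$ for triangulated Jordan
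algebras $J$.
\item[(T2)] \cite[(3.4.3), 4.2, (5.3.6)]{N} For $J=\Mat_2(B)$,
$\rmH_2(A,A_0,\pi)$ and $\AC(q,N,F,F)$, the algebra $\TKK(J)$ is
isomorphic to $\mathfrak{sl}_4(B)/Z$, $\mathfrak{sp}_2(A,\pi)/Z$ and
$\mathfrak{eo}(q_\infty)$ respectively, where $Z$ denotes the centre.
\end{enumerate}
Here $\mathfrak{sl}_4(B)$ is the derived algebra of $\mathfrak{gl}_4(B)$.
The algebra $\mathfrak{sp}_2(A,\pi)$ is the derived algebra of the Lie
algebra of matrices
$\left(\begin{smallmatrix}a&b\\c&-a^{\pi t}\end{smallmatrix}\right)$ with
$a,b,c\in\Mat_2(A)$ and $b,c$ hermitian. The form $q_\infty$ is the
orthogonal sum of $-q$ and two hyperbolic planes, and
$\mathfrak{eo}(q_\infty)$ is spanned by the maps
$z\mapsto q_\infty(y,z)x-q_\infty(x,z)y$.

\begin{corollary}\label{lie}
Let $\frac12,\frac13\in k$. A Lie algebra is $\rmb_2$-graded-simple if and
only if it is graded isomorphic to one of
\begin{enumerate}
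\item[(I)] $\mathfrak{sl}_4(B)/Z$ for a graded-simple associative algebra
$B$;
\item[(II)] $\mathfrak{sp}_2(A,\pi)/Z$ for a graded-simple associative
algebra $A$ with graded involution $\pi$;
\item[(III)] $\mathfrak{eo}(q_\infty)$ for a graded-nondegenerate form $q$
with base point over a graded-field.
\end{enumerate}
\end{corollary}

\begin{proof}
The three summands of $\TKK(J)$ are the eigenspaces of
$\frac12\operatorname{ad}[1^+,1^-]$ for $-1,0,1$. So a graded ideal is the
sum of its intersections with them. Since $U_1=\Id$, it meets $J^+$ and
$J^-$ in the same graded ideal $K$ of $J$. It is zero if $K=0$, because the
middle summand acts faithfully on $J^+\oplus J^-$, and it is everything if
$K=J$. Every graded ideal $K$ of $J$ arises in this way, from
$K^-\oplus([K^+,J^-]+[J^+,K^-])\oplus K^+$. Thus $\TKK(J)$ is
graded-simple if and only if $J$ is.

A $\rmb_2$-graded-simple Lie algebra is centreless. By (T1),
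Cor.~\ref{alg} and (T2), it is therefore on the list. The converse follows
from Prop.~\ref{conv}, (T1) and (T2).
\end{proof}

\end{document}
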